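# A short proof of the Hansen–Netuka Harnack criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen and Netuka proved that, for exit measures satisfying a Krylov–Safonov estimate with respect to a quasi-capacity, the scaling invariant Harnack inequality is equivalent to a comparison property for long jumps. We give a short direct proof. The quasi-capacity is used once, to show that if a ball is split into two sets, then one of them is hit with probability at least $\delta$. The Harnack inequality follows from this property and the jump comparison alone, with no estimate for the size of level sets.

## 1. The theorem

We use the setting of [HN]. Let $(X,\rho)$ be a separable metric space and let $X_0\subset X$ be open. "Measurable" means universally measurable, and finite Borel measures are extended to the measurable sets. For an open set $Y$, let $\mathcal U(Y)$ be the family of open sets whose closure lies in $Y$.

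We are given measures $\mu_x^U$, for $x\in X$ and $U\in\mathcal U(X_0)$, with the following properties.

- **(M₀)** $\mu_x^U$ is carried by $U^c$ and has mass at most $1$. If $x\notin U$, it is the Dirac measure at $x$.
- **(M₁)** The function $x\mapsto\mu_x^U(E)$ is measurable for every Borel set $E$, and $\mu_x^U=\int\mu_z^U\,d\mu_x^V(z)$ for every open $V\subset U$.

The model is the exit distribution from $U$ of a strong Markov process started at $x$. Restricting the integral in (M₁) to $z\in U^c$ gives
$$
\mu_x^V\le\mu_x^U\quad\text{on }U^c,\qquad\text{if }V\subset U. \tag{1}
$$
A measurable function $h\colon X\to[0,\infty)$ is *harmonic on* $U\in\mathcal U(X_0)$ if
$$
h(x)=\int h\,d\mu_x^V\qquad\text{for all }V\in\mathcal U(U),\ x\in V. \tag{2}
$$
By (M₀), this identity also holds for $x\notin V$.

Let $B(x,r)$ denote the open ball. For $x\in X_0$, put $R_0(x)=\sup\{r:\overline{B(x,r)}\subset X_0\}$. Call $B(x,r)$ *admissible* if $x\in X_0$ and $0<r<R_0(x)$. The two properties to be compared are the following.

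- **(HI)** There are $\theta\in(0,1)$ and $K\ge1$ such that, for every admissible $B(x_0,R)$ and every bounded $h\ge0$ harmonic on it,
$$\sup_{B(x_0,\theta R)}h\le K\inf_{B(x_0,\theta R)}h.$$
- **(HJ)** There are $\alpha\in(0,1)$ and $c_J\ge1$ such that, for $x\in X_0$, $0<s<\alpha R_0(x)$ and $z\in B(x,\alpha^2s)$,
$$\mu_x^{B(x,\alpha s)}\le c_J\,\mu_z^{B(x,s)}\quad\text{on }B(x,s)^c.$$

By (1), property (HJ) persists when $\alpha$ is decreased.

A *quasi-capacity* with constant $c\ge1$ is an increasing nonnegative function $m$ on the measurable subsets of $X_0$ such that
$$
m(A)=\sup\{m(F):F\subset A,\ F\text{ closed}\},\qquad m(A\cup A')\le c\,\bigl(m(A)+m(A')\bigr).
$$
Hansen and Netuka assume that there are a quasi-capacity $m$, an increasing continuous function $m_0\colon(0,\infty)\to(0,\infty)$, and constants $\alpha_1,a,\eta\in(0,1/3)$ and $c_0\ge1$ such that:

- **(T)** $c_0^{-1}m_0(r)\le m(B(x,r))\le c_0m_0(r)$ for every admissible $B(x,r)$.
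- **(SC)** $a\,m_0(r)\le m_0(\alpha_1r)$ for all $r>0$, and $m_0(r)\to0$ as $r\to0$.
- **(KS)** For every admissible $B(x,r)$, every $z\in B(x,\alpha_1r)$ and every closed $F\subset B(x,\alpha_1r)$,
$$\mu_z^{B(x,r)\setminus F}(F)\ge\eta\,\frac{m(F)}{m(B(x,r))}.$$

Their main result is the following.

**Theorem 1** ([HN, Theorem 3.3]). *Assume (T), (SC) and (KS). Then (HI) holds if and only if (HJ) holds. In particular, (HI) holds if $\mu_x^{B(x,r)}$ is carried by the boundary of $B(x,r)$ for every admissible ball.*

## 2. Earlier proofs, and what is new

The substance of Theorem 1 is that (HJ) implies (HI). The only earlier proof in this generality that I know of is the one in [HN]. It develops [HN0] and follows the method of Bass and Levin [BL].

That proof first uses (KS) in a large ball to bound the capacity of a superlevel set of $h$, and compares this bound with the capacity of an arbitrarily small ball. It then uses (KS) again in the small ball to find a point where $h$ is larger by a factor $1+\beta$. Repeating this yields a sequence of points along which $h$ is unbounded, a contradiction. The radii are obtained by solving $m_0(r_n)=(1+\beta)^{-n}m_0(r_0)$, and five constants $\beta,\tilde\beta,j_0,k_0,K$ have to be fitted to one another. Chaining arguments remain the standard route from hitting estimates to Harnack inequalities for processes with jumps; see [CM, Section 6].

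There is also an axiomatic version of the Krylov–Safonov theory [KrS], developed in [AFT] and [DGL]; a recent account is [Ha, Section 4]. There, a covering argument gives power decay for the measure of level sets, and a weighted maximum argument then gives the Harnack inequality. This theory uses a doubling measure and has no term for long jumps, so it does not contain Theorem 1.

Both routes pass through a quantitative bound on the size of the level sets of $h$. We show that this stage can be omitted. It suffices to have the following *partition property*, with parameters $\alpha,\delta\in(0,1)$.

- **(P)** For every admissible $B(x,r)$ and every measurable set $A$, there is a closed set $F\subset B(x,\alpha r/2)$, contained either in $A$ or in $A^c$, such that
$$\mu_z^{B(x,r)\setminus F}(F)\ge\delta\qquad\text{for all }z\in B(x,\alpha r).$$

Such a set $F$ is necessarily nonempty. Property (P) involves no capacity and no reference measure.

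**Theorem 2.** *Assume only (M₀) and (M₁). If (P) and (HJ) hold with the same $\alpha$, then (HI) holds with $\theta=\alpha/4$ and a constant $K$ depending only on $\alpha$, $\delta$ and $c_J$.*

The new contributions are Theorem 2 and the resulting proof of Theorem 1. The idea is to apply (P) to a sublevel set of $h$. One point where $h$ is small then produces a set where $h$ is small, which lies in a ball of half the radius and is hit with probability at least $\delta$. Any point of that set can be used to repeat the step. This one induction replaces both uses of (KS) in [HN] and all comparisons of capacities between distant scales. The radii in the proof depend only on $\alpha$ and $R$, so no constants have to be fitted.

The remaining ingredients are classical. The alternative between a set and its complement is familiar from proofs of Hölder continuity [La], and the induction is a pointwise relative of the "double ball" iteration in [AFT, DGL]. The three-term splitting in Step 2 comes from [BL, HN]. Step 3 is a standard iteration, with radii of order $n^{-2}$ as in [BK]. No result from these works is assumed below.

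## 3. Proofs

### The partition property

**Lemma.** *Assume (T), (SC) and (KS). For every $\alpha\in(0,\alpha_1]$ there is $\delta\in(0,1)$ such that (P) holds.*

*Proof.* Choose $l\in\mathbb N$ with $\alpha_1^l\le\alpha/2$, and let $W=B(x,\alpha r/2)$. By (T) and (SC),
$$\infty>m(W)\ge c_0^{-2}a^l\,m(B(x,r))>0.$$
One of the sets $W\cap A$ and $W\setminus A$ has quasi-capacity at least $m(W)/(2c)$, so it contains a closed set $F$ with $m(F)\ge m(W)/(3c)$. Now (KS) gives (P) with $\delta=\eta a^l/(3cc_0^2)$. ∎

### Proof of Theorem 2

Fix an admissible ball $B(x_0,R)$, a bounded $h\ge0$ harmonic on it, and a point $y\in B(x_0,\alpha R/4)$. For $k\ge0$, put
$$
r_k=2^{-k}\cdot\tfrac23R,\qquad t_k=\delta^{-k-1}h(y).
$$
In Steps 1 and 2, $x$ is any point of $B(x_0,\alpha R/3)$. Then $y\in B(x,\alpha r_0)$ and $r_0<R-\rho(x,x_0)\le R_0(x)$. Hence the balls $B(x,r_k)$ are admissible, and (2) applies to every open $V\subset B(x,r_0)$.

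**Step 1.** *For every $k\ge0$ there is a closed set $F_k\subset B(x,\alpha r_{k+1})$ such that*
$$
h\le t_k\ \text{ on }F_k,\qquad \mu_x^{B(x,r_k)\setminus F_k}(F_k)\ge\delta .
$$

We use induction on $k$. Take $z=y$ if $k=0$, and any $z\in F_{k-1}$ otherwise. In both cases $z\in B(x,\alpha r_k)$ and $h(z)\le\delta t_k$. Let $F_k$ be the set given by (P) for the ball $B(x,r_k)$ and $A=\{h\le t_k\}$. If $F_k\subset A^c$, then (2) gives
$$
h(z)\ge\int_{F_k}h\,d\mu_z^{B(x,r_k)\setminus F_k}>\delta t_k,
$$
which is false. (The inequality is strict even if $t_k=0$.) So $F_k\subset A$, as required.

**Step 2.** *If $2^{-k}\le\alpha^2$, then*
$$
h(x)\le(1-\delta)\sup_{B(x,r_k/\alpha)}h+(1+c_J)\,t_k. \tag{3}
$$

Put $s=r_k/\alpha$, $B=B(x,s)$ and $\nu=\mu_x^{B(x,r_k)\setminus F_k}$, and pick $z\in F_k\subset B(x,\alpha^2s)$. Since $s\le\alpha r_0<\alpha R_0(x)$, we obtain from (1) and (HJ) that
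$$
\nu\le\mu_x^{B(x,\alpha s)}\le c_J\,\mu_z^{B}\quad\text{on }B^c .
$$
Also $\nu(B\setminus F_k)\le1-\delta$, by Step 1. Therefore (2) gives
$$
h(x)=\int_{F_k}h\,d\nu+\int_{B\setminus F_k}h\,d\nu+\int_{B^c}h\,d\nu
\le t_k+(1-\delta)\sup_Bh+c_J\,h(z).
$$
As $h(z)\le t_k$, this proves (3).

**Step 3.** For $n\ge1$, let $k_n=\lceil\log_2(16n^2/\alpha^2)\rceil$. Then $2^{-k_n}\le\alpha^2$ and $r_{k_n}/\alpha\le\alpha R/(24n^2)$. Put
$$
u_n=\frac{\alpha R}4+\sum_{1\le j<n}\frac{\alpha R}{24j^2}<\frac{\alpha R}3,\qquad S_n=\sup_{B(x_0,u_n)}h .
$$
Taking the supremum over $x\in B(x_0,u_n)$ in (3), with $k=k_n$, gives
$$
S_n\le(1-\delta)S_{n+1}+(1+c_J)\,\delta^{-k_n-1}h(y).
$$
The sequence $(S_n)$ is bounded, so iteration yields
$$
\sup_{B(x_0,\alpha R/4)}h=S_1\le K\,h(y),\qquad K=(1+c_J)\sum_{n\ge1}(1-\delta)^{n-1}\delta^{-k_n-1}.
$$
The series converges because $\delta^{-k_n}$ grows only polynomially in $n$. Since $y\in B(x_0,\alpha R/4)$ was arbitrary, (HI) follows. ∎

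### Proof of Theorem 1

Suppose that (HJ) holds with parameter $\alpha_2$, and put $\alpha=\min(\alpha_1,\alpha_2)$. Then (HJ) holds with $\alpha$, and so does (P), by the Lemma. Theorem 2 gives (HI) with $\theta=\min(\alpha_1,\alpha_2)/4$. This is the same ratio as in [HN].

Conversely, assume (HI) and let $B=B(x,s)$ be admissible. For every Borel set $E$, the function $w\mapsto\mu_w^B(E)$ is bounded and harmonic on $B$, by (M₀) and (M₁). Hence
$$
\mu_w^B\le K\mu_z^B\qquad\text{for all }w,z\in B(x,\theta s). \tag{4}
$$
Together with (1), this gives $\mu_x^{B(x,\theta s)}\le\mu_x^B\le K\mu_z^B$ on $B^c$. So (HJ) holds with $\alpha=\theta$ and $c_J=K$.

Finally, if $\mu_x^{B(x,\alpha s)}$ is carried by the boundary of $B(x,\alpha s)$, then it vanishes on $B(x,s)^c$, and (HJ) holds trivially. ∎

## 4. Two by-products

**Unbounded functions.** As in [HN, Proposition 3.1], (HI) extends to all nonnegative harmonic functions with the same constants. Indeed, let $h\ge0$ be harmonic on an admissible ball $B(x,R)$, and let $s<R$. Integrating $h$ against (4) gives $h(w)\le Kh(z)$ for all $w,z\in B(x,\theta s)$. Now let $s\uparrow R$.

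**Weaker hypotheses.** The proof in [HN] uses the continuity of $m_0$, its decay at $0$, the comparability of balls with different centres, and the linear dependence on $m(F)$ in (KS). The proof above needs none of these.

**Corollary.** *Let $m$ be a quasi-capacity such that, for some $C\ge1$ and all admissible balls,*
$$0<m(B(x,r))\le C\,m(B(x,r/2))<\infty.$$
*Suppose that (KS) holds with its right-hand side replaced by $\varphi\bigl(m(F)/m(B(x,r))\bigr)$, where $\varphi\colon[0,1]\to[0,1)$ is any nondecreasing function that is positive on $(0,1]$. Then (HI) and (HJ) are equivalent.*

*Proof.* In the proof of the Lemma, choose $l$ with $2^{-l}\le\alpha/2$, so that $m(W)\ge C^{-l}m(B(x,r))$. The same choice of $F$ gives (P) with $\delta=\varphi(C^{-l}/(3c))$. The proof of Theorem 1 then applies unchanged. ∎

## References

- **[AFT]** H. Aimar, L. Forzani, R. Toledano, *Hölder regularity of solutions of PDE's: a geometrical view*, Comm. Partial Differential Equations 26 (2001), 1145–1173.
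- **[BK]** R. F. Bass, M. Kassmann, *Harnack inequalities for non-local operators of variable order*, Trans. Amer. Math. Soc. 357 (2005), 837–850.
- **[BL]** R. F. Bass, D. A. Levin, *Harnack inequalities for jump processes*, Potential Anal. 17 (2002), 375–388.
- **[CM]** Z.-Q. Chen, X. Meng, *Harnack inequalities and Hölder regularities for non-local operators with diffusive components*, arXiv:2612.12972 (2026).
- **[DGL]** G. Di Fazio, C. E. Gutiérrez, E. Lanconelli, *Covering theorems, inequalities on metric spaces and applications to PDE's*, Math. Ann. 341 (2008), 255–291.
- **[Ha]** T. Hara, *Boundary Harnack principle for abstract supersolutions on uniform domains*, arXiv:2611.01586 (2026).
- **[HN0]** W. Hansen, I. Netuka, *Harnack inequalities for Hunt processes with Green function*, arXiv:1410.3067 (2014).
- **[HN]** W. Hansen, I. Netuka, *Scaling invariant Harnack inequalities in a general setting*, arXiv:1604.01634 (2016).
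- **[KrS]** N. V. Krylov, M. V. Safonov, *A certain property of solutions of parabolic equations with measurable coefficients*, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161–175.
- **[La]** E. M. Landis, *Second Order Equations of Elliptic and Parabolic Type*, Transl. Math. Monographs 171, Amer. Math. Soc., 1998.
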